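\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\trn}[1]{{}^{\mathrm t}#1}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Expanding translates of curves]{A short proof of the
equidistribution of expanding translates of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
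Shah proved that expanding translates of an affinely nondegenerate
analytic curve in a horospherical subgroup of $\SL(n,\R)$
equidistribute in homogeneous spaces, and deduced that Dirichlet's
theorem is not improvable at almost every point of such a curve. We
give a short proof of his theorem in its general form. The linear
dynamics at its centre is reduced to one observation: $n$ affinely
independent points of the curve determine $n$ commuting diagonalizable
flows whose generators add up to zero.
\end{abstract}

\maketitle

\section{Introduction}

Given $\xi\in\R^k$, $N\in\N$ and $0<\mu\leq 1$, consider the following
two systems of inequalities:
\begin{itemize}
\item[(A)] $\abs{q\cdot\xi-p}\leq \mu N^{-k}$ and
  $0<\norm{q}_\infty\leq \mu N$, with $q\in\Z^k$, $p\in\Z$;
\item[(B)] $\norm{q\xi-p}_\infty\leq \mu N^{-1}$ and
  $0<\abs{q}\leq \mu N^k$, with $q\in\Z$, $p\in\Z^k$.
\end{itemize}
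By Dirichlet's theorem both are soluble when $\mu=1$. Davenport and
Schmidt~\cite{DS} showed that for almost every $\xi$ no smaller $\mu$
works for all large $N$. Kleinbock and Weiss~\cite{KW}, building on
\cite{Dani,KM}, treated the question dynamically and ruled out all
sufficiently small $\mu$ at almost every point of a nondegenerate
curve. For analytic curves, Shah~\cite{Shah} ruled out every $\mu<1$.

Let $I=[a,b]$, where $a<b$. We call an analytic curve $\phi:I\to\R^k$
\emph{nondegenerate} if no affine hyperplane contains $\phi(I)$. By
analyticity, its restriction to any subinterval of positive length is
then nondegenerate as well.

\begin{theorem}[Shah]\label{thm:Dirichlet}
Let $\phi:I\to\R^k$ be a nondegenerate analytic curve and let
$\cN\subset\N$ be infinite. Almost every $s\in I$ has the following
property: for each $\mu<1$ there are infinitely many $N\in\cN$ for
which neither {\rm(A)} nor {\rm(B)} is soluble with $\xi=\phi(s)$.
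\end{theorem}

\subsubsection*{Notation}
Let $n\geq2$ and $G=\SL(n,\R)$. For $t\in\R$ and a row vector
$\xi\in\R^{n-1}$, put
\[
a_t=\diag(e^{(n-1)t},e^{-t},\dots,e^{-t}),\qquad
u(\xi)=\begin{bmatrix}1&\xi\\0&1_{n-1}\end{bmatrix},
\]
so that $a_tu(\xi)=u(e^{nt}\xi)a_t$. Let $w$ be the permutation matrix
that reverses the order of the coordinates, and let
$\sigma(g)=w(\trn{g}\inv)w\inv$. The dual families are
$a'_t=\sigma(a_t)$ and $u'(\xi)=\sigma(u(-\xi))$. The Lebesgue measure
of $E\subset\R$ is written $\abs{E}$.

\medskip
The main theorem of \cite{Shah} and its general form are as follows.

\begin{theorem}[Shah]\label{thm:main}
Let $\phi:I\to\R^{n-1}$ be a nondegenerate analytic curve, $\Gamma$ a
lattice in $G$, and $\mu_G$ the invariant probability measure on
$G/\Gamma$. If $x_0\in G/\Gamma$ and $f$ is bounded and continuous,
then
\[
\lim_{t\to\infty}\frac1{\abs I}\int_I f(a_tu(\phi(s))x_0)\,ds
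=\int f\,d\mu_G.
\]
The same holds with $a'_t$, $u'$ in place of $a_t$, $u$.
\end{theorem}

\begin{theorem}[Shah]\label{thm:action}
Let $\phi$ be as in Theorem~\ref{thm:main}. Let $\Lambda$ be a lattice
in a Lie group $L$, let $\rho:G\to L$ be a continuous homomorphism, and
let $x_0\in L/\Lambda$. Suppose that $H$ is minimal among the closed
subgroups containing $\rho(G)$ whose orbit through $x_0$ is closed and
carries an invariant probability measure, and call this measure
$\mu_H$. If $f$ is bounded and continuous on $L/\Lambda$, then
\begin{equation}\label{eq:action}
\lim_{t\to\infty}\frac1{\abs I}\int_I f(\rho(a_tu(\phi(s)))x_0)\,ds
=\int f\,d\mu_H.
\end{equation}
\end{theorem}

To get Theorem~\ref{thm:main}, take $L=G$ and apply
Theorem~\ref{thm:action} first to $(\mathrm{id},\phi)$ and then to
$(\sigma,-\phi)$. The purpose of this article is to give a short proof
of Theorem~\ref{thm:action}.

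The central difficulty in \cite{Shah} is to show that a vector $v$ in a
representation of $G$ is fixed by $G$ if $a_tu(\phi(s))v$ stays bounded
as $t\to\infty$ for every $s$. There this is reached through the `Basic
Lemma', which studies $n-1$ intertwined copies of $\SL(2,\R)$, and a
chain of corollaries. Shah and L.~Yang~\cite{SLY} developed that method
further, and P.~Yang~\cite{Yang} replaced it by Kempf's theory of
instability~\cite{Kempf}.

The shortest earlier proof known to us is that of Shah and
P.~Yang~\cite{SY1}. It has three parts. A matrix identity turns an arc
of length $e^{-t}$ into a polynomial trajectory; the equidistribution
theorem for polynomial trajectories~\cite{Shah:poly} is applied; and
the exceptional points of the curve, at which the resulting limit is
not $G$-invariant, are shown to be negligible. The theorem used in the
second part is itself proved by non-divergence, Ratner's measure
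classification and linearization.

We apply those three tools directly to the curve, and all that has to
be added to them is the page of linear algebra in
\S\ref{sec:linear}. Thus the matrix identity, the theorem of
\cite{Shah:poly} and the study of exceptional points are not needed.
Compared with \cite{Shah}, we also do without the copies of
$\SL(2,\R)$, the twisting of the curve, and the growth estimates for
families of analytic functions. The only results on homogeneous spaces
that we quote are Theorems~\ref{thm:nondiv} and~\ref{thm:Ratner}, on
which the earlier proofs also rest; the linearization step is proved in
full. The papers \cite{SLY,Yang,SY1,SY2} go beyond
Theorem~\ref{thm:action} in other directions, which we do not pursue.

\subsection{Sketch of the proof of Theorem~\ref{thm:action}}
Whether $a_tgv$ stays bounded depends only on the first row of $g$.
Given $n$ affinely independent points of the curve, we use this freedom
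to replace the corresponding flows $g\inv a_tg$ by flows lying in a
single maximal torus. Their generators add up to zero, so a vector
bounded under all of them is fixed by the torus. Moving the points one
at a time shows that it is fixed by $G$.

It follows that vectors not fixed by $G$ are expanded exponentially
somewhere on the curve. This gain survives on arcs of length $e^{-t/m}$
when $m$ is large. On such an arc the curve may be replaced by a Taylor
polynomial, and its direction is asymptotically constant. So limit
measures have full mass and are invariant under a unipotent flow. The
same expansion keeps them off the singular sets in Ratner's theorem.

The general scheme is that of Dani and Margulis~\cite{DM93} and Mozes
and Shah~\cite{MS}, as used in \cite{Shah}. The use of Taylor
polynomials on shrinking arcs comes from \cite{Shah:smooth,SY2}. The
freedom to move a one-parameter subgroup inside its parabolic subgroup
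is familiar from invariant theory~\cite{Kempf,Yang}. Our contribution
is the torus argument of \S\ref{sec:linear} and the short route from it
to the theorem.

\subsection{A uniform version}
The proof also lets the base point move.

\begin{theorem}\label{thm:uniform}
In \eqref{eq:action} one may replace $x_0$ by $g_tx_0$, where
$g_t\in H$ and $g_t\to e$. In particular, the convergence in
Theorem~\ref{thm:main} is uniform for $x_0$ in a compact set.
\end{theorem}

The last assertion is \cite[Theorem~1.6]{Shah}.

\section{Deduction of Theorem~\ref{thm:Dirichlet} from
Theorem~\ref{thm:action}}

We recall the argument of \cite{KW} and \cite[\S2]{Shah}. Let $n=k+1$,
$L=G\times G$, $\Lambda=\SL(n,\Z)\times\SL(n,\Z)$ and
$\rho(g)=(g,\trn{g}\inv)$. We view $L/\Lambda$ as the space of pairs of
unimodular lattices in $\R^n$, and put $x_0=(\Z^n,\Z^n)$.

Fix $0<\mu<1$. The pairs in which both lattices meet $[-\mu,\mu]^n$
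only at $0$ form an open neighbourhood $\mathcal O$ of $x_0$. Hence
$\beta:=\mu_H(\mathcal O)>0$. For $g=a_{\log N}u(\xi)$, the two
lattices of $\rho(g)x_0$ consist of the vectors
\[
\bigl(N^k(q\cdot\xi-p),\,N\inv q\bigr)
\quad\text{and}\quad
\bigl(N^{-k}q,\,N(p-q\xi)\bigr)
\]
respectively, with $p$ and $q$ integral. So neither (A) nor (B) is
soluble if $\rho(g)x_0\in\mathcal O$.

Given $N_0$, let $E$ be the set of $s\in I$ such that, for every
$N\in\cN$ with $N\geq N_0$, at least one of (A), (B) is soluble for
$\xi=\phi(s)$. Applying Theorem~\ref{thm:action} on a subinterval $J$,
along the times $t=\log N$ with $N\in\cN$, we get
$\abs{E\cap J}\leq(1-\beta)\abs J$. By the Lebesgue density theorem,
$\abs E=0$. Now take the union over all $N_0\in\N$ and all rational
$\mu<1$. \qed

\section{Polynomial arcs and their non-divergence}\label{sec:nondiv}

We turn to Theorem~\ref{thm:action}. We may assume that $\rho$ is
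nontrivial, hence injective on the simple Lie algebra $\Lie(G)$, and we
omit $\rho$ from the notation. Replace $L$ by $H$, and $\Lambda$ by the
stabilizer of $x_0$ in $H$. Then $x_0=e\Lambda$, and
\begin{itemize}
\item[($*$)] no proper closed subgroup of $L$ containing $G$ has a
closed orbit through $x_0$ with a finite invariant measure.
\end{itemize}
In particular $L$ is connected. The letter $H$ is now free for other
use.

Let $V$ be the exterior algebra of $\Lie(L)$, with the adjoint action
of $L$ and a fixed norm. Write $V=V^G\oplus V'$, where $V^G$ is the
space of $G$-fixed vectors and $V'$ is its $G$-invariant complement.
Let $v'$ denote the component of $v$ in $V'$. A subset of $V$ is called
\emph{discrete} if it meets each bounded set in a finite set.

\subsection{The arcs}
Let $m$ be a positive integer, to be chosen in a moment, and put
$\delta_t=e^{-t/m}$ for $t\geq0$. Given $s\in I$, let $\psi$ be the
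Taylor polynomial of order $nm$ of $h\mapsto\phi(s+h)$ at $0$. Define
\[
\theta_t(r)=a_tu(\psi(\delta_tr)),\qquad
\norm{v}_t=\sup_{0\leq r\leq1}\norm{\theta_t(r)v}.
\]
Let $\lambda_t$ be the image of Lebesgue measure on $[0,1]$ under
$r\mapsto\theta_t(r)x_0$. Since $e^{nt}\delta_t^{nm+1}=\delta_t$, we
have, as $t\to\infty$ and uniformly in $r\in[0,1]$,
\begin{equation}\label{eq:approx}
a_tu(\phi(s+\delta_tr))=u(O(\delta_t))\,\theta_t(r).
\end{equation}
The action of $u(\xi)$ on $V$ is polynomial in $\xi$. So there is
$D\geq1$, independent of $t$ and $v$, such that $r\mapsto\theta_t(r)v$
is a polynomial of degree at most $D$.

\begin{proposition}\label{prop:expand}
The integer $m$ can be chosen so that for every $s\in I$ there is $c>0$
with
\[
\norm v_t\geq c\bigl(\norm v+e^{t/m}\norm{v'}\bigr)
\qquad\text{for all } v\in V,\ t\geq0.
\]
\end{proposition}

This is proved in \S\ref{sec:linear}. We fix such an $m$.

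\subsection{Non-divergence}
The following criterion goes back to Dani and Margulis~\cite{DM91}. In
this form it is \cite[Theorems~2.1 and~2.2]{Shah:horo}; for the
discreteness of $\Sigma$ see \cite[Theorem~3.4]{DM93}.

\begin{theorem}\label{thm:nondiv}
Let $\Lambda$ be a lattice in a connected Lie group $L$. There is a
discrete set $\Sigma\subset V\smallsetminus\{0\}$, a finite union of
$\Lambda$-orbits, with the following property. Given $D\in\N$ and
$\alpha,\epsilon>0$, there is a compact set
$\mathcal K\subset L/\Lambda$ such that, if $\theta:\R\to L$ is
continuous, $\Ad\theta$ is polynomial of degree at most $D$, and
$\sup_{0\leq r\leq1}\norm{\theta(r)v}\geq\alpha$ for all $v\in\Sigma$,
then
\[
\abs{\{r\in[0,1]:\theta(r)\Lambda\in\mathcal K\}}\geq1-\epsilon.
\]
\end{theorem}

\begin{corollary}\label{cor:tight}
For each $s\in I$, every sequence $t_i\to\infty$ has a subsequence
along which $\lambda_{t_i}$ converges weakly to a probability measure.
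\end{corollary}

\begin{proof}
The set $\Sigma$ is bounded away from $0$, and $\norm v_t\geq c\norm v$
by Proposition~\ref{prop:expand}. So Theorem~\ref{thm:nondiv} applies
to all the $\theta_t$ with the same $D$ and $\alpha$, and the family
$\{\lambda_t\}$ is tight.
\end{proof}

\section{Dynamics of linear actions of a maximal torus}
\label{sec:linear}

In this section $V$ can be any finite dimensional real representation
of $G$. We extend the action of $\mathfrak{sl}(n,\R)$ on $V$ linearly
to all $n\times n$ matrices, letting the scalar matrices act as zero,
and denote it by $Y\cdot v$. Recall that the diagonal matrices act
simultaneously diagonalizably over $\R$, and that the generator
$\diag(n-1,-1,\dots,-1)$ of $\{a_t\}$ has integer eigenvalues on $V$.

\begin{lemma}\label{lem:torus}
Suppose that the first rows $y_1,\dots,y_n$ of $g_1,\dots,g_n\in G$ are
linearly independent. Let $z_1,\dots,z_n$ be the dual basis of column
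vectors. If $v\in V$ and $\{a_tg_jv:t\geq0\}$ is bounded for every $j$,
then $(z_jy_j)\cdot v=0$ for every $j$.
\end{lemma}

\begin{proof}
The matrices $A_j=nz_jy_j-1_n$ are diagonal in the basis
$z_1,\dots,z_n$, and
\begin{equation}\label{eq:sum}
A_1+\dots+A_n=0.
\end{equation}
Choose $k_j\in G$ whose first row is $y_j$ and whose other rows are
multiples of the remaining $y_i$. Then $\exp(tA_j)=k_j\inv a_tk_j$. The
first row of $b_j=k_jg_j\inv$ is $(1,0,\dots,0)$, so $a_tb_ja_{-t}$ is
bounded for $t\geq0$. Hence so is
\[
\exp(tA_j)v=k_j\inv\,(a_tb_ja_{-t})\,a_tg_jv.
\]
Decompose $v$ along the joint eigenspaces of $A_1,\dots,A_n$. On each
nonzero component, the $n$ eigenvalues are nonpositive by boundedness,
and their sum is zero by \eqref{eq:sum}. So they all vanish, and
$A_j\cdot v=0$.
\end{proof}

We can now give a short proof of the statement reached in
\cite[Corollary~4.6]{Shah}, for our curve $\phi$.

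\begin{lemma}\label{lem:fixed}
If $\{a_tu(\phi(s))v:t\geq0\}$ is bounded for every $s\in I$, then $G$
fixes $v$.
\end{lemma}

\begin{proof}
The first row of $u(\phi(s))$ is $y(s)=(1,\phi(s))$. By nondegeneracy,
these rows span $\R^n$ as $s$ runs over any subinterval of positive
length. Choose a basis $y(s_1),\dots,y(s_n)$, with dual basis
$z_1,\dots,z_n$.

Fix $j$, and replace $s_j$ by a nearby point $s\in I$. We still have a
basis, and its $j$-th dual vector is a nonzero multiple of $z_j$,
because the other $n-1$ rows have not changed. By
Lemma~\ref{lem:torus}, $(z_jy(s))\cdot v=0$. By linearity,
$(z_jy)\cdot v=0$ for every row $y$ and every $j$. The matrices $z_jy$
span the space of all $n\times n$ matrices, and $G$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
Let $\pi_+$ be the projection of $V$ onto the sum of the eigenspaces
expanded by $a_1$, along the other eigenspaces. By integrality of the
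eigenvalues of the generator, there is $c_1>0$ with
\begin{equation}\label{eq:plus}
\norm{a_tv}\geq c_1e^t\norm{\pi_+v}
\qquad\text{for all } v\in V,\ t\geq0.
\end{equation}
Consider the Taylor expansion
\[
\pi_+u(\phi(s+h))\big|_{V'}=\sum_{j\geq0}h^j\,T_j(s),
\qquad T_j(s):V'\to V.
\]
Suppose that $T_j(s)v=0$ for one $s$ and all $j$. By analyticity,
$\pi_+u(\phi(\cdot))v$ vanishes on $I$. Then Lemma~\ref{lem:fixed}
gives $v\in V^G\cap V'=\{0\}$. As $V'$ has finite dimension, the sets
\[
I_m=\Bigl\{s\in I:\bigcap_{j<m}\ker T_j(s)=\{0\}\Bigr\},\qquad m\geq1,
\]
therefore cover $I$. They are open in $I$ and increase with $m$, so we
can choose $m$ with $I_m=I$.

Now fix $s\in I$. Since $\psi(h)=\phi(s+h)+O(h^m)$, the coefficient of
$r^j$ in the polynomial $r\mapsto\pi_+u(\psi(\delta_tr))v'$ is
$\delta_t^{\,j}T_j(s)v'$ for $j<m$. The coefficients of a polynomial of
degree at most $D$ are bounded by a constant times its supremum on
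$[0,1]$. So by \eqref{eq:plus} there are $c_2,c_3>0$, independent of
$t$ and $v$, with
\[
\norm{v'}_t\geq c_2\,e^t\delta_t^{\,m-1}\max_{j<m}\norm{T_j(s)v'}
\geq c_3\,e^{t/m}\norm{v'}.
\]
The proposition follows, because the components of $\theta_t(r)v$ in
$V^G$ and $V'$ are $v-v'$ and $\theta_t(r)v'$.
\end{proof}

\section{Ratner's theorem and avoidance of the singular sets}

Fix $s\in I$ with $\dot\phi(s)\neq0$. Let a probability measure
$\lambda$ be the weak limit of $\lambda_{t_i}$ for some $t_i\to\infty$.
We shall show that $\lambda$ is the $L$-invariant probability measure
$\mu_L$.

\subsection{Unipotent invariance of the limit}
Let $W=\{u(\tau\dot\phi(s)):\tau\in\R\}$, and let $X\in\Lie(L)$ span
$\Lie(W)$.

\begin{lemma}\label{lem:invariant}
The measure $\lambda$ is $W$-invariant.
\end{lemma}

\begin{proof}
Fix $\tau$, and put $\eta_t=\tau e^{-nt}\delta_t\inv$, which tends to
$0$. Uniformly in $r\in[0,1]$,
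\begin{align*}
\theta_t(r+\eta_t)\theta_t(r)\inv
&=u\bigl(e^{nt}(\psi(\delta_tr+\tau e^{-nt})-\psi(\delta_tr))\bigr)\\
&=u\bigl(\tau\dot\phi(s)+O(\delta_t)\bigr).
\end{align*}
Each $f\in C_c(L/\Lambda)$ is bounded and uniformly continuous, so
\begin{align*}
\int f(u(\tau\dot\phi(s))x)\,d\lambda_t(x)
&=\int_0^1f(\theta_t(r+\eta_t)x_0)\,dr+o(1)\\
&=\int f\,d\lambda_t+o(1).\qedhere
\end{align*}
\end{proof}

\subsection{The singular sets}
Among the closed connected subgroups of $L$ that contain $G$ and have a
closed orbit through $x_0$, let $F$ be one of least dimension. (It will
turn out that $F=L$.) Put $\Delta=F\cap\Lambda$. We regard $\lambda_t$
and $\lambda$ as measures on the closed set $Fx_0\cong F/\Delta$.

Let $\sH$ be the set of closed connected subgroups $H\subset F$ such
that $Hx_0$ is closed and carries an $H$-invariant probability measure
$\mu_H$ which is ergodic for some $\Ad_F$-unipotent one-parameter
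subgroup of $H$. For $H\in\sH$, fix a nonzero vector
$p_H\in\wedge^{\dim H}\Lie(H)\subset V$. The next theorem holds for any
discrete subgroup $\Delta$ of a connected Lie group $F$ and any
$\Ad$-unipotent one-parameter subgroup $W$; see also
\cite[\S\S2--3]{MS}.

\begin{theorem}\label{thm:Ratner}
\leavevmode
\begin{enumerate}
\item {\rm(Ratner \cite{Ratner})} The set $\sH$ is countable. Every
ergodic $W$-invariant probability measure on $F/\Delta$ equals $g\mu_H$
for some $H\in\sH$ and $g\in F$ with $g\inv Wg\subset H$.
\item {\rm(Dani and Margulis \cite[Theorem~3.4]{DM93})} For each
$H\in\sH$ the orbit $\Delta p_H$ is discrete.
\end{enumerate}
\end{theorem}

Note that $g\inv Wg\subset H$ if and only if $X\wedge gp_H=0$. Define
\[
N_H=\{g\in F:\ g\inv Wg\subset H
\text{ and } g\inv Wgx_0 \text{ is dense in } Hx_0\}.
\]
The first condition is closed and the second is a countable
intersection of open conditions, so $N_H$ is a Borel set. So is
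$N_Hx_0$, because $F\to F/\Delta$ is a covering. For an ergodic measure
$g\mu_H$ as in (1), almost every point $ghx_0$, with $h\in H$, has a
dense $W$-orbit in $gHx_0$, and then $gh\in N_H$. Thus
\begin{equation}\label{eq:full}
g\mu_H(N_Hx_0)=1.
\end{equation}

The following two facts are standard; compare \cite[\S3]{DM93} and
\cite[\S5]{Shah}.

\begin{lemma}\label{lem:vectors}
Let $H\in\sH$, $H\neq F$, $g\in N_H$ and $v\in\Delta p_H$.
\begin{enumerate}
\item If $X\wedge gv=0$, then $v=\pm p_H$.
\item The vector $v$ is not fixed by $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=\gamma p_H$ with $\gamma\in\Delta$, and put
$H_1=\gamma H\gamma\inv$. The orbit $H_1x_0=\gamma Hx_0$ is closed.

(1) The hypothesis says that $g\inv Wg\subset H_1$. By density,
$Hx_0\subset H_1x_0$. These closed submanifolds have the same
dimension, so their tangent spaces at $x_0$ agree; that is,
$\Lie(H)=\Lie(H_1)$. Hence $\gamma p_H=\kappa p_H$ for some real
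$\kappa\neq0$. The discrete set $\Delta p_H$ contains $\kappa^jp_H$ for
all $j\in\Z$, so $\kappa=\pm1$.

(2) Let $S$ be the stabilizer of $v$ in $F$, and suppose that
$G\subset S$. Since $\Delta v$ is closed, so are $\Delta S$ and its
inverse $S\Delta$. Thus $Sx_0$ is closed, and so is its component
$S^\circ x_0$. By the choice of $F$ we get $S=F$. Hence $H_1$ is normal
in $F$, so $H=H_1$ and $W\subset H$. Then $\Lie(H)\cap\Lie(G)$ is a
nonzero ideal of $\Lie(G)$, so $G\subset H$. The choice of $F$ now
gives $H=F$, a contradiction.
\end{proof}

\subsection{The singular sets have measure zero}
We use an elementary consequence of Lagrange interpolation
\cite[Proposition~3.2]{KM}. If $P\neq0$ is a polynomial of degree at
most $D$, $J$ is a bounded interval and $\epsilon>0$, then
\begin{equation}\label{eq:Remez}
\abs{\{r\in J:\norm{P(r)}<\epsilon\sup\nolimits_J\norm P\}}
\leq C_D\,\epsilon^{1/D}\abs J,
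\end{equation}
where $C_D$ depends only on $D$. This holds for $P$ with values in any
normed space: apply the scalar case to $\ell\circ P$, where $\ell$ is a
functional of norm one with $\sup_J\abs{\ell\circ P}=\sup_J\norm P$.

The next proof is the linearization argument of \cite{DM93}. A single
auxiliary norm takes the place of the usual nested neighbourhoods.

\begin{proposition}\label{prop:null}
If $H\in\sH$ and $H\neq F$, then $\lambda(N_Hx_0)=0$.
\end{proposition}

\begin{proof}
By inner regularity of the lift of $\lambda$ to $F$, it suffices to
show that $\lambda(Cx_0)=0$ for each nonempty compact $C\subset N_H$.
Fix $0<\epsilon<1$, and choose $R$ with $\norm{gp_H}<\epsilon R$ for
all $g\in C$. For $M>0$ consider the norm
$\norm v_*=\norm v+M\norm{X\wedge v}$. Let $\Omega$ be the set of
$g\in F$ such that
\[
\norm{gp_H}_*<\epsilon R
\quad\text{and}\quad
\norm{gv}_*>R\ \text{ for all }
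v\in\Delta p_H\smallsetminus\{\pm p_H\}.
\]
On a compact subset of $F$, all but finitely many $v\in\Delta p_H$
satisfy $\norm{gv}>R$ throughout. Hence $\Omega$ is open. Moreover, by
Lemma~\ref{lem:vectors}(1), for each $v\neq\pm p_H$ in $\Delta p_H$ the
function $\norm{X\wedge gv}$ has a positive minimum on $C$, while
$X\wedge gp_H$ vanishes there. So we can fix $M$ so large that
$C\subset\Omega$.

Next we claim that for all large $t$,
\begin{equation}\label{eq:escape}
\norm v_t>R\qquad\text{for every } v\in\Delta p_H.
\end{equation}
By Proposition~\ref{prop:expand}, only the finitely many $v$ with
$c\norm v\leq R$ need to be considered. Each of them has $v'\neq0$ by
Lemma~\ref{lem:vectors}(2), and so $\norm v_t\to\infty$.

Fix such a $t$, and let $E=\{r\in[0,1]:\theta_t(r)\in\Omega\Delta\}$.
By the definition of $\Omega$, each $r\in E$ has two properties:
\begin{enumerate}
\item[(i)] some $v_r\in\Delta p_H$ satisfies
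  $\norm{\theta_t(r)v_r}_*<\epsilon R$;
\item[(ii)] no $v\in\Delta p_H$ satisfies
  $\epsilon R\leq\norm{\theta_t(r)v}_*\leq R$.
\end{enumerate}
For $r\in E$ put $P_r=\theta_t(\cdot)v_r$, and let $J_r$ be the
component containing $r$ of the subset of $[0,1]$ on which
$\norm{P_r}_*<R$. It is a relatively open interval, and $J_r\neq[0,1]$
by \eqref{eq:escape}. Hence $\sup_{J_r}\norm{P_r}_*=R$. By (ii), we
have $\norm{P_r}_*<\epsilon R$ on $E\cap J_r$. So \eqref{eq:Remez}
gives
\[
\abs{E\cap J_r}\leq C_D\,\epsilon^{1/D}\abs{J_r}.
\]
A compact subset of $E$ is covered by finitely many of the intervals
$J_r$, and in a minimal such cover no point lies in more than two of
them. Therefore $\lambda_t(\Omega x_0)=\abs E\leq2C_D\epsilon^{1/D}$.
Since $\Omega x_0$ is open in $Fx_0$,
\[
\lambda(Cx_0)\leq\liminf_{i\to\infty}\lambda_{t_i}(\Omega x_0)
\leq2C_D\,\epsilon^{1/D}.
\]
Now let $\epsilon\to0$.
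\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
By Lemma~\ref{lem:invariant} and Theorem~\ref{thm:Ratner}(1), $\lambda$
is an average of ergodic measures $g\mu_H$, with $H$ in the countable
set $\sH$. By \eqref{eq:full} and Proposition~\ref{prop:null}, almost
all of them have $H=F$. So $F\in\sH$ and $\lambda=\mu_F$, and $F=L$ by
($*$). In view of Corollary~\ref{cor:tight}, we conclude that
$\lambda_t\to\mu_L$ as $t\to\infty$.

Let $f\in C_c(L/\Lambda)$, and put $f_t(s)=f(a_tu(\phi(s))x_0)$ for $s$
in a neighbourhood of $I$ on which $\phi$ is analytic. By
\eqref{eq:approx} and what we have just proved,
\[
\int_0^1f_t(s+\delta_tr)\,dr\longrightarrow\int f\,d\mu_L
\]
for every $s\in I$ except the finitely many zeros of $\dot\phi$. As
$\delta_t$ does not depend on $s$, Fubini's theorem and bounded
convergence give
\[
\int_If_t(s)\,ds
=\int_I\int_0^1f_t(s+\delta_tr)\,dr\,ds+O(\delta_t)
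\longrightarrow\abs I\int f\,d\mu_L.
\]
Since $\mu_L$ is a probability measure, the convergence extends to all
bounded continuous $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We now know that $F=L$, so $g_t\in F$. Repeat the proof with
$\theta_t(r)g_t$ in place of $\theta_t(r)$. This does not affect the
degree bound, the approximation \eqref{eq:approx} or
Lemma~\ref{lem:invariant}, and it changes $\norm v_t$ into
$\norm{g_tv}_t$. By Proposition~\ref{prop:expand}, for large $t$ we
have $\norm{g_tv}_t\geq c\norm v/2$ for all $v$. Also
$\norm{g_tv}_t\to\infty$ whenever $v'\neq0$, because $(g_tv)'\to v'$.
These are the only two properties of $\norm\cdot_t$ that were used, in
Corollary~\ref{cor:tight} and in \eqref{eq:escape}.

If the convergence in Theorem~\ref{thm:main} were not uniform on a
compact set, it would fail along a sequence $t_i\to\infty$ with base
points converging to some $x_0$. This contradicts the first assertion.
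\end{proof}

\end{document}
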